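\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Spi}{\cS_\pi}
\newcommand{\Eb}{\cE^{<\infty}}
\newcommand{\Eset}{\cE^{\leq 0}}
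\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The exactness axiom in elementary $\infty$-topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every elementary 1-topos has pushouts and is a pretopos.
We show that no finitary notion of $\infty$-topos can have both properties.
In a locally cartesian closed $\infty$-pretopos with pushouts, the sum of countably many copies of the terminal object exists among the 0-truncated objects.
In an elementary $\infty$-topos, one colimit indexed by $\RP^\infty$ is enough to force this conclusion.
For truncated objects, on the other hand, exactness follows from finitary axioms that mention no colimits.
\end{abstract}

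\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The axioms of an elementary 1-topos are finitary, and yet they imply all the axioms of Giraud that do not involve infinite sums or generators.
An elementary 1-topos has finite colimits, and it is exact: equivalence relations have effective quotients.
The search for an elementary notion of $\infty$-topos has produced two kinds of objects, each designed to keep one half of this statement.

The elementary $\infty$-topoi of Shulman and Rasekh \cite{Shulman,Rasekh:elementary} are locally cartesian closed $\infty$-categories with finite colimits, a subobject classifier and universes.
They include the filter quotients of \cite{Rasekh:filter}, and they are closely tied to homotopy type theory \cite{AP,Maruyama:language}.
Their definition leaves out the higher form of exactness, which asks that Segal groupoids have effective quotients and is the main axiom of an $\infty$-pretopos \cite[\S A.6]{SAG}.

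Anel \cite{Anel} proposed the $\infty$-category $\Spi$ of $\pi$-finite spaces as the higher analogue of the 1-topos of finite sets.
He proved that it is a locally cartesian closed $\infty$-pretopos, with a subobject classifier and enough univalent maps, and that it lacks pushouts.
So exactness can hold in a countable $\infty$-category, although it is a statement about infinite diagrams.
Maruyama has recently built exact examples of realizability type, for a definition which does not require pushouts \cite{Maruyama:tripos,Maruyama:realizability}.
As in $\Spi$, all the objects of these examples are truncated.

One would like a notion with both halves.
The aim of this paper is to prove that any such notion is infinitary, and to locate the point where this happens.

\begin{center}
*
\end{center}

As in \cite{Anel}, a {\it $\Pi$-pretopos} is a locally cartesian closed $\infty$-pretopos.
We write $\Eset$ for the 1-category of 0-truncated objects of $\cE$, and $\Eb$ for the $\infty$-category of all truncated objects.
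Our main result (Theorem~\ref{thm:main}) has two parts:
\begin{enumerate}[label=(\arabic*)]
\item\label{p:main} if $\cE$ is a $\Pi$-pretopos with pushouts, then the sum $\coprod_\NN 1$ exists in $\Eset$;
\item\label{p:RP} the same holds for an elementary $\infty$-topos in which the trivial action of $\ZZ/2$ on the terminal object has a colimit.
\end{enumerate}
The sum is indexed by the external natural numbers.
Thus every sequence of points of a 0-truncated object, definable or not, comes from a morphism of $\cE$.
Leaving aside the trivial $\infty$-category, we deduce (Corollary~\ref{cor:consequences}):
\begin{enumerate}[label=(\alph*)]
\item a $\Pi$-pretopos with pushouts satisfies the $\omega$-rule, and validates every true sentence of arithmetic;
\item none of its non-principal ultrapowers over $\NN$ is exact;
\item no countable elementary $\infty$-topos is exact, and neither is any elementary $\infty$-topos whose 0-truncated objects form the effective topos.
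\end{enumerate}
Statement (b) is the precise sense in which no finitary axioms can imply both pushouts and exactness.

Two further results show that uncountability persists when either local cartesian closure or pushouts are given up:
\begin{enumerate}[label=(\arabic*),start=3]
\item\label{p:nopi} a non-trivial $\infty$-pretopos with pushouts has at least $2^{\aleph_0}$ homotopy classes of maps between two of its objects (Corollary~\ref{cor:continuum});
\item\label{p:dichotomy} so does a $\Pi$-pretopos with a natural number object, as soon as one of its objects is not truncated (Theorem~\ref{thm:dichotomy}).
\end{enumerate}
By \ref{p:nopi}, the missing pushouts of $\Spi$ cannot be supplied by any countable $\infty$-pretopos.
By \ref{p:dichotomy}, the boundary lies at the truncated objects.
Below that boundary, the classical theorem survives:
\begin{enumerate}[label=(\arabic*),start=5]
\item\label{p:bounded} if $\cE$ is locally cartesian closed, with a subobject classifier and enough univalent maps, then $\Eb$ is an $\infty$-pretopos (Theorem~\ref{thm:bounded});
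\item\label{p:initial} $\Spi$ is the initial Boolean model of these three axioms (Corollary~\ref{cor:initial}).
\end{enumerate}
Property \ref{p:bounded} is a converse to the construction of univalent maps in \cite[\S A.3]{Anel}.
Property \ref{p:initial} removes the simplicial diagrams from the universal property of \cite[\S5.3]{Anel}.

The last section shows how far \ref{p:main} can be pushed:
\begin{enumerate}[label=(\arabic*),start=7]
\item\label{p:iff} an elementary $\infty$-topos in which $1$ is projective and every object is covered by a 0-truncated one is exact if and only if it has the sum $\coprod_\NN 1$ (Theorem~\ref{thm:iff});
\item\label{p:example} in general, the sum of \ref{p:main} need not be a sum among the 1-truncated objects (Theorem~\ref{thm:example});
\item\label{p:closure} in spaces, the closure of $\Spi$ under finite limits, finite colimits and quotients of Segal groupoids consists of all countable spaces, and the quotients cannot be omitted (Proposition~\ref{prop:closure}).
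\end{enumerate}
We do not have a characterization of exactness as simple as \ref{p:iff} for arbitrary elementary $\infty$-topoi, and we do not know whether the natural number object is needed in \ref{p:dichotomy}.

\medskip
The idea behind the main result is short.
Pushouts provide free groups, in the form $\Omega\Sigma X$.
Exactness makes $\RP^\infty$ the colimit of its skeleta, so an infinite product of longer and longer commutators of maps from $\RP^\infty$ to a group converges.
An arbitrary sequence can be stored in such a product.
Its terms are read back by letting the free group act on products of Eilenberg--Mac~Lane objects.

\paragraph{Sources}
The convergence of commutators is the argument of G.~W.~Whitehead \cite{Whitehead}.
We take the construction of natural numbers from a circle from Sattler and W\"arn \cite{SW}, who improved on work of Rose (see also \cite{Rasekh:NNO}).
The proof of \ref{p:bounded} follows the construction of the Rezk completion by the Yoneda embedding \cite{AKS}, and Proposition~\ref{prop:descent} is a categorical form of a theorem of Kraus \cite{Kraus}.
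Section~\ref{sec:untruncated} uses the join construction \cite{Rijke} and the circle of \cite{BBGS}.
Its final count is modelled on the remark that closes \cite[\S3.4]{Anel}.

\paragraph{Convention}
From now on we omit the prefix ``$\infty$-'', and write ``1-'' for the classical notions.
All categories called $\cE$ have finite limits.
We enlarge the universe when needed to form the category $\cP(\cE)$ of presheaves, and we identify $\cE$ with the representable ones.
A space is identified with the corresponding constant presheaf or sheaf.
We put $[X,Y]=\pi_0\Map(X,Y)$.
A map to a pointed object is {\it null} if it factors through the base point.

\section{Exactness for truncated objects}

This section proves Properties \ref{p:bounded} and \ref{p:initial}.

\subsection{Definitions and recollections}

A 0-truncated object of $\cE$ is called a {\it set} of $\cE$.
The category $\cE$ is {\it bounded} if $\cE=\Eb$, and {\it trivial} if all its objects are terminal.

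A {\it Segal groupoid} is a groupoid object in the sense of \cite[Definition 6.1.2.7]{HTT}.
Its colimit $Q$, when it exists, is its {\it quotient}.
The quotient is {\it effective} if the groupoid is the nerve of $X_0\to Q$.
A {\it pretopos} is a category with disjoint and universal finite sums, in which Segal groupoids have effective and universal quotients.

A pretopos $\cE$ is a full subcategory of the topos $\Sh(\cE)$ of sheaves for the coherent topology.
The inclusion preserves finite limits, finite sums and quotients \cite[\S A.6]{SAG}.
Being a Yoneda embedding, it also preserves the exponentials that exist in $\cE$.
We shall use three consequences.
\begin{itemize}
\item If $G$ is a group in $\Sh(\cE)$ whose underlying object is in $\cE$, then $BG$ is in $\cE$.
\item $\cE$ is closed under images, and hence under 0-truncation, since $\tau_0X$ is the quotient of $X$ by the image of its diagonal. The sets of $\cE$ form a 1-pretopos.
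\item $\Eb$ is a pretopos, since the quotient is $(n+1)$-truncated when $X_0$ and $X_1$ are $n$-truncated.
\end{itemize}

A map $u:U'\to U$ is {\it univalent} if, for every $T$, base change of $u$ defines a monomorphism from $\Map(T,U)$ to the core of $\cE_{/T}$.
Equivalently, $u$ is subterminal in the category of maps and cartesian squares.
We say that $\cE$ has {\it enough univalent maps} if every map is a base change of a univalent one.

\begin{definition}
A {\it univalent $\Pi\Omega$-category} is a locally cartesian closed category with a subobject classifier and enough univalent maps.
It is an {\it elementary topos} \cite{Shulman,Rasekh:elementary} if moreover it has finite colimits, and the univalent maps can be chosen so that their base changes are closed under composition, dependent products, and fiberwise finite limits and colimits.
Such univalent maps are called {\it universes}.
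\end{definition}

By \cite{Anel}, $\Spi$ is a univalent $\Pi\Omega$-category.
By a theorem of Frey and Rasekh \cite{FR}, every locally cartesian closed category with a subobject classifier has disjoint finite sums.

\begin{lemma}
\label{lem:tot}
Limits indexed by $\Delta_{\leq m}$ can be computed as finite limits.
For fixed $n$, every cosimplicial diagram of $n$-truncated objects has a limit in $\cE$.
\end{lemma}
\begin{proof}
The finite poset of non-empty subsets of $[m]$ has an initial functor to $\Delta_{\leq m}$ \cite[Lemma 1.2.4.17]{HA}.
For diagrams of $n$-truncated objects, the limits over $\Delta$ and $\Delta_{\leq n+1}$ agree \cite[\S3.4]{Anel}.
\end{proof}

\subsection{Covers}

Let $\cE$ be locally cartesian closed, with a subobject classifier $\Omega$.
For $f:X\to D$, we put
\[
\im(f)=\{\,d:D\ \mid\ \forall p:\Omega,\ (X_d\to p)\to p\,\}.
\]
This object is built from two exponentials over $D\times\Omega$ and the dependent product along $D\times\Omega\to D$.
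It is therefore a subobject of $D$, and its formation commutes with base change.
The map $f$ factors through it by evaluation.
If $f$ factors through a subobject $S$, we get $\im(f)\subset S$ by taking for $p$ the characteristic map of $S$.

We say that $f$ is a {\it cover} if $\im(f)=D$.
The map $X\to\im(f)$ is always a cover.
Covers are stable under base change, and a monomorphism through which a cover factors is invertible.

\begin{proposition}[Truncated descent]
\label{prop:descent}
Let $c:X\to Q$ be a cover, and let $R\subset Q$ be its image in $\cP(\cE)$.
For every $n$-truncated map $Y\to Q$ in $\cE$, the restriction $\Map_Q(Q,Y)\to\Map_Q(R,Y)$ is invertible.
\end{proposition}
\begin{proof}
We use induction on $n$, for all covers at once.
The case $n=-2$ is clear.

The presheaf $R$ is the colimit of the nerve $X_\bullet$ of $c$.
So the exponential $Y^R$ in $\cP(\cE)_{/Q}$ is the limit of the exponentials $Y^{X_k}$, which are $n$-truncated objects of $\cE_{/Q}$.
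By Lemma~\ref{lem:tot}, $Y^R$ is in $\cE$.
It suffices to show that the canonical map $\eta:Y\to Y^R$ is invertible.

For $T\to Q$ in $\cE$, the map $\eta$ restricts the sections of $Y\times_QT\to T$ to the subpresheaf $R\times_QT$, which is the image of the cover $X\times_QT\to T$.
The paths between two sections are the sections of their equalizer, an $(n-1)$-truncated object over $T$.
By the induction hypothesis, $\eta$ induces equivalences on path spaces.
So $\eta$ is a monomorphism.

After base change along $c$, the map $\eta$ is invertible, because $R\times_QX=X$.
Hence the cover $Y^R\times_QX\to Y^R$ factors through $\eta$, and $\eta$ is invertible.
\end{proof}

\subsection{Quotients of Segal groupoids}

\begin{theorem}[Truncated exactness]
\label{thm:bounded}
If $\cE$ is a univalent $\Pi\Omega$-category, then $\Eb$ is a $\Pi$-pretopos with a subobject classifier.
\end{theorem}
\begin{proof}
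The subcategory $\Eb$ contains $\Omega$.
It is closed under finite limits and dependent products, and under finite sums since these are disjoint and universal.
Being locally cartesian closed, it has only universal colimits.
It remains to construct effective quotients.

Let $X_\bullet$ be a Segal groupoid with $X_0$ and $X_1$ $n$-truncated.
Choose a univalent map $u:U'\to U$ of which $X_1\to X_0\times X_0$ is a base change.
The locus where a map over $U$ is invertible is a subobject of $U$, represented by the object of pairs of a left and a right inverse.
Applying this to the $(n+2)$-nd diagonal of $u$, we may shrink $U$ and assume that $u$ is $n$-truncated.
Then $U$ is $(n+1)$-truncated, by univalence.

Every presheaf is a colimit of representables.
By descent in $\cP(\cE)$, the map $u$ is therefore univalent in $\cP(\cE)$, where it classifies the maps whose base changes to representables are all base changes of $u$.

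Let $R$ be the quotient of $X_\bullet$ in $\cP(\cE)$.
It is effective, and every map from a representable to $R\times R$ lifts to $X_0\times X_0$.
So the diagonal of $R$ is classified by a map $R\times R\to U$.
We claim that the transpose $h:R\to U^R$ is a monomorphism.
Given $a,b:T\to R$, univalence identifies the paths from $ha$ to $hb$ with the isomorphisms, over $T\times R$, between the graphs of $a$ and $b$.
Every map between these graphs is invertible, and the space of such maps is the space of paths from $a$ to $b$.
This proves the claim.

By Lemma~\ref{lem:tot}, $D=U^R=\lim_kU^{X_k}$ is a truncated object of $\cE$.
Let $Q\subset D$ be the image in $\cE$ of $X_0\to D$.
We have monomorphisms $R\subset Q\subset D$.
Hence $X_\bullet$ is the nerve of the cover $X_0\to Q$, and $R$ is the image of this cover in $\cP(\cE)$.
For a truncated object $Y$, Proposition~\ref{prop:descent} applied to $Y\times Q\to Q$ gives
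\[
\Map(Q,Y)=\Map(R,Y)=\lim_k\Map(X_k,Y).
\]
So $Q$ is an effective quotient of $X_\bullet$ in $\Eb$.
\end{proof}

Every $\Pi$-pretopos has enough univalent maps \cite[\S A.3]{Anel}.
For a bounded, locally cartesian closed category with a subobject classifier, exactness is thus equivalent to the existence of enough univalent maps.

We call a functor {\it logical} if it preserves finite limits, dependent products and the subobject classifier.
We call $\cE$ {\it Boolean} if $\Omega=1+1$.

\begin{corollary}
\label{cor:initial}
For every Boolean univalent $\Pi\Omega$-category $\cE$, the space of logical functors $\Spi\to\cE$ is contractible.
\end{corollary}
\begin{proof}
A logical functor $\Spi\to\cE$ lands in $\Eb$.
It preserves images, the least subobject $\forall p,\,p$, and the unions $\forall p,\,((a\to p)\wedge(b\to p))\to p$.
In a pretopos, the surjections are the covers, and a binary sum is the union of two disjoint subobjects.
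So the functor is a morphism of pretopoi $\Spi\to\Eb$.
By \cite[\S\S5.1--5.3]{Anel} there is a unique such morphism, and it is logical.
So is the inclusion $\Eb\subset\cE$.
\end{proof}

\section{Pushouts and countable sums}

This section proves Properties \ref{p:main}, \ref{p:RP} and \ref{p:nopi}.
The quotients of Theorem~\ref{thm:bounded} have their universal property with respect to truncated objects only.
We now look at what happens when the simplest of them has it with respect to all objects.

\subsection{Infinite products of commutators}
\label{sec:commutators}

In this subsection, we assume that
\begin{enumerate}[label=(H\arabic*)]
\item $\cE$ has finite colimits;
\item $\Eb$ is a pretopos;
\item the constant diagram $\RP^\infty\to\cE$ with value $1$ has a colimit $B$ in $\cE$.
\end{enumerate}
A pretopos with pushouts satisfies these conditions.
Indeed, $\RP^\infty$ is the realization of the simplicial finite set $(\ZZ/2)^\bullet$, so $B$ is the quotient of the corresponding Segal groupoid of $\cE$.

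The base point of $\RP^\infty$ makes $B$ a pointed object.
Let $V$ be an $\FF$-vector space in $\Eset$.
We point $B+V$ by the base point of $B$, and we consider the group
\[
W=\Omega\Sigma(B+V).
\]
The unit $B+V\to W$ of the adjunction $\Sigma\dashv\Omega$ gives a pointed map $\RP^\infty\to W$ in $\cP(\cE)$, and a map $V\to W$.

\begin{theorem}
\label{thm:retract}
Assume that $\cE$ is cartesian closed, or that $V=\FF$.
Then the presheaf $P=\prod_\NN V$ is a retract of the presheaf $W^{\RP^\infty}$.
\end{theorem}
\begin{proof}
We denote by $v_k:P\to V$ the projections.

\smallskip
\noindent{\it The section.}
The space $G=\Map(P,W)$ is a loop space, and we model it by a topological group.
Consider the group
\[
\Gamma=[\RP^\infty,G]=[P\times\RP^\infty,W].
\]
Let $\Gamma_k$ be the kernel of the restriction to $\RP^{k-1}$, with $\Gamma_0=\Gamma$.
The map $\RP^\infty\to W$ defines an element $a$ of $\Gamma_1$.
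The composite of $v_k$ with $V\to W$ defines an element $w_k$ of $\Gamma$.

Put $\delta(f)=afa^{-1}f^{-1}$.
We claim that $\delta(\Gamma_k)\subset\Gamma_{k+1}$.
Write $\RP^k$ as the union of a closed disc and a closed neighborhood of $\RP^{k-1}$ which retracts onto it by deformation.
By homotopy extension, we can represent $a$ on $\RP^k$ by a map equal to $1$ on the disc.
Likewise, we can represent $f\in\Gamma_k$ by a map equal to $1$ on the neighborhood.
The commutator of these two maps is equal to $1$ everywhere, which proves the claim.

Hence $c_k=\delta^k(w_k)$ is in $\Gamma_k$, and the classes $c_0c_1\cdots c_n\in[\RP^n,G]$ are compatible under restriction.
The map $\Gamma\to\lim_n[\RP^n,G]$ is surjective.
So there exists
\[
s:P\longrightarrow W^{\RP^\infty}
\]
whose restriction to $\RP^n$ is $c_0c_1\cdots c_n$, for every $n$.
It remains to construct, for each $n$, a map $r_n:W^{\RP^n}\to V$ which sends $c_0c_1\cdots c_n$ to $v_n$.
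The $r_n$ will then define a retraction of $s$.

\smallskip
\noindent{\it Eilenberg--Mac~Lane objects.}
In the topos $\Sh(\Eb)$, the vector space $V$ defines an $H\FF$-module $HV$, and objects $K_k=K(V,k)=\Omega^\infty\Sigma^kHV$.
These are in $\Eb$, because $K_0=V$ and $K_{k+1}=BK_k$.
The space $\RP^\infty$ is the space of $H\FF$-linear maps $H\FF\to\Sigma H\FF$.
Tensoring with $\Sigma^kHV$ gives a pointed map
\[
\RP^\infty\longrightarrow\Map(K_k,K_{k+1}),
\]
which is a family of infinite loop maps.
It is the multiplication by the generator $x$ of $H^1(\RP^\infty;\FF)$, and we write it $m\mapsto xm$.

The map $V\to K_n^{\RP^n}$, $v\mapsto x^nv$, is obtained by applying $\Omega^\infty(HV\otimes_{H\FF}-)$ to the map
\[
x^n:H\FF\longrightarrow\Sigma^n(H\FF)^{\RP^n}.
\]
The latter has a linear retraction, since $\FF$ is a field and $x^n\neq0$ on $\RP^n$.
So there is a map $q_n:K_n^{\RP^n}\to V$ in $\Eb$ with $q_n(x^nv)=v$.

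These maps, and the identities between them, involve only finite limits and mapping spaces of $\Eb$.
We can therefore use them in $\cP(\cE)$.

\smallskip
\noindent{\it An action of $W$.}
Put $M=K_0\times\dots\times K_n$.
The sheaf $M^M$ is in $\Eb$.
This is clear if $\cE$ is cartesian closed.
If $V=\FF$, then $M$ comes from $\Spi$, and the functor $\Spi\to\Sh(\Eb)$ lands in $\Eb$ and preserves exponentials \cite[\S\S5.1--5.2]{Anel}.
The group $\Aut(M)$ is obtained from $M^M$ by finite limits.
Thus $\Aut(M)$ and $B\Aut(M)$ are in $\Eb$.

Multiplication by $x$ acts on $M$ by $x(m_0,\dots,m_n)=(0,xm_0,\dots,xm_{n-1})$.
The maps $m\mapsto m+xm$ form a family of endomorphisms of $M$ indexed by $\RP^\infty$.
They are invertible, since $\RP^\infty$ is connected and the one at the base point is the identity.
By the universal property of $B$, they define a pointed map $B\to\Aut(M)$.
Translation in the factor $K_0$ defines a map $V\to\Aut(M)$.

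Together these give a pointed map $B+V\to\Omega B\Aut(M)$, or equivalently a pointed map $\Sigma(B+V)\to B\Aut(M)$.
Taking loops, we get a homomorphism $W\to\Aut(M)$ which extends the two given maps.
Let $\theta:W\to M$ be the action on the point $0$.
We define $r_n$ as the composite
\[
W^{\RP^n}\xrightarrow{\ \theta\ }M^{\RP^n}\longrightarrow K_n^{\RP^n}\xrightarrow{\ q_n\ }V.
\]

\smallskip
\noindent{\it The computation.}
Put $T=P\times\RP^n$.
The group $[T,W]$ acts on the underlying set of the abelian group $[T,M]$.
The element $a$ acts by the additive automorphism $m\mapsto m+xm$, and $w_k$ acts by translation by $v_k$.
If $f$ acts by translation by $m$, then $afa^{-1}$ acts by translation by $m+xm$, so $\delta(f)$ acts by translation by $xm$.
Hence $c_k$ acts by translation by $x^kv_k$, and
\[
\theta(c_0c_1\cdots c_n)=(v_0,\ xv_1,\ \dots,\ x^nv_n).
\]
It follows that $r_n(c_0c_1\cdots c_n)=q_n(x^nv_n)=v_n$.
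\end{proof}

\begin{corollary}
\label{cor:continuum}
In a non-trivial pretopos with pushouts, the set $[B,\Omega\Sigma(B+1+1)]$ has at least $2^{\aleph_0}$ elements.
\end{corollary}
\begin{proof}
Take $V=\FF$ and evaluate the presheaves at $1$.
Then $[1,\FF]^\NN$ is a retract of $[\RP^\infty,W]=[B,W]$.
The two points of $\FF$ are distinct, because sums are disjoint and the pretopos is not trivial.
\end{proof}

In this corollary the pushouts are not assumed to be universal.

\begin{corollary}[Countable powers]
\label{cor:powers}
If $\cE$ is cartesian closed and satisfies {\rm(H1)--(H3)}, the product $\prod_\NN V$ exists in $\cE$ for every $\FF$-vector space $V$ in $\Eset$.
\end{corollary}
\begin{proof}
The presheaf $W^{\RP^\infty}$ is represented by $W^B$.
Let $s:P\to W^B$ and $r:W^B\to P$ satisfy $rs=\id$.
The equalizer of $sr$ and $\id$ is isomorphic to the equalizer of $rs$ and $\id$: both classify the pairs $(p,w)$ with paths $sp\simeq w$ and $rw\simeq p$.
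The first equalizer is in $\cE$.
The second is $P$, because $P$ is 0-truncated.
\end{proof}

\subsection{Natural numbers}

A {\it natural number object} of a category is a set $N$, with maps $1\to N\to N$, which is initial among the objects equipped with a point and an endomorphism.
Each $n\in\NN$ defines a point of $N$, called a {\it numeral}.

Sattler and W\"arn \cite{SW} construct the natural numbers from a type freely generated by an element and an automorphism.
They use only dependent sums, identity types, extensional dependent products, and a two-element type with large elimination.
We need only the interpretation of their theorem in 1-categories:
{\it if a locally cartesian closed 1-category with disjoint finite sums has an initial object with a point and an automorphism, then it has a natural number object.}

\begin{lemma}
\label{lem:NNO}
If $\cE$ is a $\Pi$-pretopos with pushouts, then $\Eset$ has a natural number object.
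\end{lemma}
\begin{proof}
Let $C$ be the coequalizer of $1\rightrightarrows1$ in $\cE$.
This colimit is universal, so the fiber at the base point is a fully faithful functor from $\cE_{/C}$ to the category of objects with an automorphism.
It sends $1\to C$ to a pair $(\Omega C,\sigma)$.

Let $X$ be a set with an automorphism $\alpha$.
Then $\alpha$ is a loop of $B\Aut(X)$, that is, a map $C\to B\Aut(X)$.
The pullback $\widetilde X\to C$ of $X/\Aut(X)\to B\Aut(X)$ is sent to $(X,\alpha)$.
Therefore evaluation at the constant loop gives
\[
\Map\big((\Omega C,\sigma),(X,\alpha)\big)=\Map_C(1,\widetilde X)=\Map(1,X).
\]
So $\tau_0\Omega C$ is the initial set with a point and an automorphism, and the theorem of \cite{SW} applies to $\Eset$.
\end{proof}

\begin{lemma}
\label{lem:sum}
Let $\cC$ be a locally cartesian closed 1-pretopos with a natural number object $N$.
If $\prod_\NN V$ exists for every $\FF$-vector space $V$ in $\cC$, then the numerals exhibit $N$ as $\coprod_\NN1$.
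\end{lemma}
\begin{proof}
We must show that $e_Y:\Hom(N,Y)\to\Hom(1,Y)^\NN$ is bijective for every $Y$.

Let $V$ be a vector space.
Consider the objects $X$ equipped with an endomorphism $t$ and a map $h:X\to V$.
The product $\prod_\NN V$, with its shift and its first projection, is terminal among them.
So is $V^N$: a morphism $X\to V^N$ amounts to a map $N\to V^X$ defined by recursion from $h$ and $V^t$.
Evaluation at the numerals is a morphism $V^N\to\prod_\NN V$ between these terminal objects.
It is thus invertible, and $e_V$ is bijective.

Every object $Y$ embeds in a vector space, by the usual construction of $\FF[Y]$.
One starts from the monoid of lists $\sum_{n:N}Y^{\{i\,<\,n\}}$.
Two lists are identified when the entries of their concatenation can be matched in pairs of equal elements.
This relation is a congruence (transitivity is obtained by composing matchings), and the quotient $V$ is a vector space.
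Two lists of length one are identified only if they are equal, so $Y\to V$ is a monomorphism.

It follows that $e_Y$ is injective for every $Y$.
Now consider a sequence of points of $Y$.
It extends to a map $f:N\to V$.
Monomorphisms in a 1-pretopos are regular, so $Y$ is the equalizer of two maps $g,g':V\to Y'$.
The maps $gf$ and $g'f$ agree on the numerals.
They are equal since $e_{Y'}$ is injective, and so $f$ factors through $Y$.
\end{proof}

\begin{theorem}[Countable sums]
\label{thm:main}
Let $\cE$ be a category with pushouts.
Assume that either
\begin{enumerate}
\item $\cE$ is a $\Pi$-pretopos, or
\item $\cE$ is a univalent $\Pi\Omega$-category, for example an elementary topos, in which the constant diagram $\RP^\infty\to\cE$ with value $1$ has a colimit.
\end{enumerate}
Then $\Eset$ has a natural number object, which is the sum of its numerals in $\Eset$.
\end{theorem}
\begin{proof}
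Conditions (H1)--(H3) hold in both cases, by Theorem~\ref{thm:bounded} in the second.
Moreover $\Eset$ is a locally cartesian closed 1-pretopos.
By Corollary~\ref{cor:powers} and Lemma~\ref{lem:sum}, it suffices to find a natural number object in $\Eset$.

In the first case, this is Lemma~\ref{lem:NNO}.
In the second, $\Eset$ is an elementary 1-topos which contains $P=\prod_\NN\FF$.
This object has a point and satisfies $P\simeq P+P$, so there is a monomorphism $1+P\to P$.
A 1-topos with such an object has a natural number object, by a theorem of Freyd \cite[\S D5.1]{Johnstone}.
\end{proof}

\subsection{Consequences}

For an ultrafilter $\cU$ on $\NN$, the {\it ultrapower} of $\cE$ is the filtered colimit $\cE^\cU=\colim_{I\in\cU}\cE^I$.
It is a filter quotient in the sense of \cite{Rasekh:filter}.
We recall that finite limits, finite colimits, dependent products and natural number objects pass to a filtered colimit of categories when the transition functors preserve them.
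The reason is that finite diagrams descend to some stage, and that filtered colimits of mapping spaces commute with finite limits.

\begin{corollary}
\label{cor:consequences}
Let $\cE$ be a non-trivial category satisfying the hypotheses of Theorem~\ref{thm:main}.
\begin{enumerate}[label=\rm(\alph*)]
\item For every object $T$, a subobject of $N\times T$ which contains all the $\{n\}\times T$ is $N\times T$.
A sentence of first-order arithmetic is valid in $\Eset$ if and only if it is true.
\item If $\cU$ is not principal, $\cE^\cU$ is not a pretopos.
\item There are at least $2^{\aleph_0}$ maps $N\to1+1$.
In particular, $\Eset$ is not the effective topos, and $\cE$ is not a localization of a countable 1-category.
\end{enumerate}
\end{corollary}
\begin{proof}
(a)
Taking the dependent product along $N\times T\to N$ reduces the first statement to the case $T=1$.
The subobject is then a set, and the universal property of the sum gives a section of its inclusion.

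For the second statement, we show by induction that each sentence is interpreted by $1$ if it is true, and by $0$ if it is false.
This is clear for equations between closed terms, and for the connectives.
For the quantifiers, note that a subobject of $N$ is the sum of its fibers at the numerals, since sums are universal in $\Eset$.

\smallskip
\noindent(b)
The category $\cE^\cU$ is locally cartesian closed and has pushouts.
The constant sequence $N$ is the natural number object of its sets.
Let $\chi_i:N\to1+1$ be the characteristic map of the numeral $i$.
The sequence $(\chi_i)_i$ defines a map $N\to1+1$ in $\cE^\cU$ which vanishes on every numeral.
This map is not zero, since no $\chi_i$ is zero.
By Theorem~\ref{thm:main}, $\cE^\cU$ cannot be a pretopos.

\smallskip
\noindent(c)
Each subset of $\NN$ defines a map $N\to1+1$, and these maps are distinct.
In the effective topos all such maps are computable.
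A localization of a countable 1-category has countably many homotopy classes of maps.
\end{proof}

\begin{remark}
Statement (c) applies to any elementary topos presented by the syntax of a consistent type theory with countably many terms, whatever its axioms.
Such a topos contains the image of $\RP^\infty$ under the pretopos morphism $\Spi\to\Eb$.
This object is the quotient of $1$ by $\ZZ/2$ among truncated objects, but that quotient does not exist in the topos itself.
\end{remark}

\section{Untruncated objects}
\label{sec:untruncated}

This section proves Property \ref{p:dichotomy}.
We fix a $\Pi$-pretopos $\cE$ with a natural number object $N$.
We do not assume that $\cE$ has pushouts.
All colimits, joins and smash products are computed in $\Sh(\cE)$, and $\Hom_*$ denotes the object of pointed maps.

\subsection{The circle}

Let $Z=N+1+N$ be the group of integers of $\Eset$.
Its classifying object $C=BZ$ is in $\cE$.
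The homomorphism $\ZZ\to Z$ induces a pointed map $S^1\to C$ in $\Sh(\cE)$.
This map need not be invertible, but the objects of $\cE$ cannot detect the difference (compare \cite{BBGS}).

\begin{lemma}
\label{lem:circle}
For every $Y$ in $\cE$, the map $Y^C\to Y^{S^1}$ is invertible.
\end{lemma}
\begin{proof}
Let $L_+$ be the coequalizer of the identity and the successor of $N$.
Consider the map $Y^{L_+}\to Y$ of evaluation at $0$.
Its fiber over $y:T\to Y$, for $T$ in $\cE$, is the space of morphisms from $N$ to $(Y^T,y,\id)$.
This space is contractible, so $Y^{L_+}=Y$.

The fiber $L$ of $p:S^1\to C$ is the coequalizer of the identity and the successor of $Z$.
It is the union of two copies of $L_+$ glued at $0$.
Hence $Y\to Y^L$ is invertible.
This says that the unit $Y\times C\to p_*p^*(Y\times C)$ is invertible after base change along the surjection $1\to C$.
So the unit is invertible, and we conclude by taking sections over $C$.
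\end{proof}

Let $\TT^n=(S^1)^n$, and let $W$ be a group in $\cE$.
By Lemma~\ref{lem:circle} and induction on $n$, we have
\[
W^{C^n}=W^{\TT^n}
\qquad\text{and}\qquad
\Hom_*(C^{\wedge n},W)=\Omega^nW.
\]

\begin{lemma}
\label{lem:split}
The map $j_n:\Omega^nW\to W^{C^n}$ induced by $C^n\to C^{\wedge n}$ has a retraction.
\end{lemma}
\begin{proof}
For a group $G$, the map $\Hom_*(C,G)\to G^C$ has the retraction $f\mapsto f\cdot f(*)^{-1}$.
The map $j_n$ is the composite of this map, for $G=\Omega^{n-1}W$, with $(j_{n-1})^C$.
\end{proof}

\subsection{Products of loop objects}

For a pointed object $A$ of a topos, let $J_mA\to A$ be the join over $A$ of $m$ copies of $1\to A$.
This construction is natural for pointed maps.
Its fiber at the base point is the $m$-fold join of $\Omega A$.

If $A$ is connected, then $A=\colim_mJ_mA$ \cite{Rijke}.
Indeed, each map between two successive fibers factors through $1$, so the colimit of the fibers is terminal.

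\begin{proposition}
\label{prop:loops}
For every group $W$ in $\cE$, the sheaf $P=\prod_{n\geq1}\Omega^nW$ is a retract of an object of $\cE$.
\end{proposition}
\begin{proof}
Let $A=B(Z^N)$.
We show that $P$ is a retract of $W^A$, which is in $\cE$.

Choose pairwise disjoint subsets $I_n\subset\NN$ with $n$ elements.
Each $I_n$ is a summand of $N$.
Restriction to $I_n$ and extension by zero give pointed maps $p_n:A\to C^n$ and $i_n:C^n\to A$.
We have $p_ni_n=\id$, and $p_mi_n$ is null for $m\neq n$.
Let $f_n$ be the composite
\[
P\times A\longrightarrow\Omega^nW\times C^n\longrightarrow\Omega^nW\times C^{\wedge n}\longrightarrow W,
\]
where the first map is given by the $n$-th projection and $p_n$, and the last one is evaluation.

The object $C^{\wedge n}$ is the cofiber of the fat wedge.
The fat wedge is the join over $C^n$ of the $n$ maps $C^{n-1}\to C^n$ which insert the base point.
The base point of $C^n$ factors through each of these maps, so $J_nA\to A\to C^n$ factors through the fat wedge.
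Hence $f_n$ is null on $P\times J_nA$.

It follows that the classes $f_1\cdots f_m\in[P\times J_mA,W]$ are compatible under restriction.
Since $P\times A=\colim_mP\times J_mA$, there exists a map $s:P\to W^A$ whose restriction to $J_mA$ is $f_1\cdots f_m$, for every $m$.

Let $t_n$ be the composite of $\TT^n\to C^n$ with $i_n$.
In spaces, the map $J_{n+1}\TT^n\to\TT^n$ has $(n-1)$-connected fibers and an $n$-dimensional base, so it has a section.
By naturality, $t_n$ factors through $J_{n+1}A$.
The restriction of $s$ along $t_n$ is therefore that of $f_1\cdots f_{n+1}$.
All the factors of this product restrict to null maps, except $f_n$.

So the composite $P\to W^A\to W^{\TT^n}=W^{C^n}$ is the $n$-th projection followed by $j_n$.
The retractions of Lemma~\ref{lem:split} now define a retraction of $s$.
\end{proof}

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
Let $\cE$ be a $\Pi$-pretopos with a natural number object.
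Then $\cE$ is bounded, or it has an object $Y$ such that $[1,Y]$ has at least $2^{\aleph_0}$ elements.
\end{theorem}
\begin{proof}
Suppose that $X$ is not truncated.
The slice $\cE_{/X}$ is again a $\Pi$-pretopos with a natural number object.
In it, we point $X\times X\to X$ by the diagonal, and we let $W$ be its loop group.
Then $\Omega^nW$ is the evaluation map $X^{S^{n+1}}\to X$.
It is not terminal, because $X$ is not $n$-truncated.
So its identity is not null.

For a set $S$ of positive integers, let $e_S$ be the endomorphism of $P=\prod_{n\geq1}\Omega^nW$ which is the identity on the factors in $S$ and is null on the others.
Composing with the inclusion and the projection of each factor, we see that the $e_S$ are pairwise non-homotopic.

By Proposition~\ref{prop:loops}, $P$ is a retract of an object $Q$ of $\cE_{/X}$.
So $Q$ has at least $2^{\aleph_0}$ classes of endomorphisms over $X$.
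We take for $Y$ the dependent product of $Q^Q$ along $X\to1$.
\end{proof}

\section{Converse and examples}

This section proves Properties \ref{p:iff}, \ref{p:example} and \ref{p:closure}.

\subsection{A characterization of exactness}

We say that {\it points lift to sets} in $\cE$ if every object $Y$ receives a map $Y_0\to Y$ from a set, such that $[1,Y_0]\to[1,Y]$ is surjective.
This holds if every object is covered by a set and every cover of $1$ has a section.
Examples are the category $\cS$ of spaces, its powers, and their filter quotients.

\begin{theorem}
\label{thm:iff}
Let $\cE$ be an elementary topos, and consider the following conditions:
\begin{enumerate}
\item the sum $\coprod_\NN1$ exists in $\cE$;
\item $\cE$ is a pretopos;
\item the constant diagram $\RP^\infty\to\cE$ with value $1$ has a colimit;
\item the sum $\coprod_\NN1$ exists in $\Eset$.
\end{enumerate}
Each condition implies the next one.
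If points lift to sets, the four conditions are equivalent.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$.
Finite sums are disjoint and all colimits are universal, so we only need effective quotients.
Let $X_\bullet$ be a Segal groupoid.
Choose a universe $U'\to U$ which classifies $X_0+X_1\to1+1$, and call an object small if it is the fiber of $U'\to U$ at a global point.
The $X_k$ are small.
By the dual of Lemma~\ref{lem:tot}, the colimit $R_m$ of $X_\bullet$ over $\Delta_{\leq m}^{op}$ exists and is small.

The points that classify the $R_m$ define a map $\coprod_\NN1\to U$.
By universality, the pullback of $U'$ along this map is the sum of the $R_m$.
The colimit $Q$ of the sequence $(R_m)$ then exists, as a coequalizer of two endomorphisms of this sum.
It is the quotient of $X_\bullet$.

For effectivity, we argue as in \cite[\S A.1]{Anel}.
The decalage $X_{\bullet+1}\to X_\bullet$ is a cartesian transformation, and the colimit of $X_{\bullet+1}$ is $X_0$.
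Choose a univalent map $u$ which classifies its component $X_1\to X_0$.
It is terminal among its base changes, so the decalage has a cartesian cocone with apex $u$.
This gives a map from $Q$ to the codomain of $u$, and hence an object $Y$ over $Q$ with $Y\times_QX_\bullet=X_{\bullet+1}$.
By universality, $Y=X_0$.
In degree $0$ we get $X_1=X_0\times_QX_0$, so the quotient is effective.

\smallskip
\noindent The implication $(2)\Rightarrow(3)$ was noted in Section~\ref{sec:commutators}, and $(3)\Rightarrow(4)$ is Theorem~\ref{thm:main}.

\smallskip
\noindent$(4)\Rightarrow(1)$, when points lift to sets.
Let $N$ be the sum in $\Eset$.
For an object $Y\to N$ with fibers $Y(n)$, consider the restriction
\[
\rho_Y:\Map_N(N,Y)\longrightarrow\prod_{n\in\NN}\Map(1,Y(n)).
\]
We first show that $\rho_Y$ is surjective on $\pi_0$.
Given points of the $Y(n)$, we lift them to a set $Y_0\to Y$.
The lifts define a map $N\to Y_0$.
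The composite $N\to Y_0\to Y\to N$ fixes the numerals, so it is the identity.
This is the required section.

The map induced by $\rho_Y$ on the paths between two sections is $\rho_{Y'}$, where $Y'\to N$ is their equalizer.
By induction on $k$, all the maps $\rho_Y$ are then $k$-connected for every $k$.
So they are equivalences of spaces.
The case of the projections $X\times N\to N$ shows that $N$ is a sum in $\cE$.
\end{proof}

\subsection{An exact topos without countable sums}

Let $A$ be the classifying space of a non-trivial acyclic group, such as Higman's group (see \cite{BDH}).
We put $\cE_n=\cS_{/A^n}$.
Let $\cE$ be the colimit of the categories $\cE_n$, along the base changes by the projections $A^{n+1}\to A^n$ which forget the last factor.

\begin{theorem}
\label{thm:example}
The category $\cE$ is a $\Pi$-pretopos with pushouts and a Boolean subobject classifier.
It is an elementary topos if $\cS$ is one.
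Its natural number object is not the sum of the numerals among the 1-truncated objects, and $\coprod_\NN1$ does not exist in $\cE$.
\end{theorem}
\begin{proof}
The transition functors preserve limits, colimits, dependent products, the subobject classifier $1+1$, the natural number object $\NN$, and the universes that come from $\cS$.
So $\cE$ inherits finite limits, finite colimits, disjointness of sums, and the rest of this finitary structure.
We need to construct effective quotients.

The suspension of $A$ is contractible, so $A\to1$ is an epimorphism of spaces, and therefore of categories.
Since $\cE_{n+1}=(\cE_n)^A$, the functor $\cE_n\to\cE_{n+1}$ is a monomorphism of categories.
So is $\cE_n\to\cE$.
Thus $\cE_n$ is a subcategory of $\cE$, closed under isomorphisms but not full.
Its mapping spaces are unions of components of those of $\cE$.
A diagram lies in $\cE_n$ as soon as each of its arrows does.

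Let $X_\bullet$ be a Segal groupoid in $\cE$.
Choose $n$ such that the finitely many structure maps between $X_0$, $X_1$ and $X_2$ are in $\cE_n$.
The inclusion of $\cE_n$ preserves finite limits.
Hence $X_k=X_1\times_{X_0}\dots\times_{X_0}X_1$ is in $\cE_n$, together with its projections.
Moreover, a map to $X_k$ is in $\cE_n$ as soon as its $k$ components are.

We claim that the map $X_l\to X_1$ given by an edge $i\leq j$ of $[l]$ is in $\cE_n$.
For $j=i+1$ it is a projection, and for $j=i$ it is a projection to $X_0$ followed by the degeneracy.
For $j>i+1$, it is a face of the map $X_l\to X_2$ whose components are given by the edges $(i,j-1)$ and $(j-1,j)$.
The claim follows by induction on $j-i$.
So the whole diagram $X_\bullet$ lies in $\cE_n$.

Let $Q$ be its quotient in the topos $\cE_n$.
It is effective, and it remains the quotient in each $\cE_m$ with $m\geq n$.
A cocone $X_\bullet\to Y$ in $\cE$ lies in $\cE_m$ as soon as $X_0\to Y$ does, since every leg factors through that one.
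Therefore
\[
\lim_k\Map_\cE(X_k,Y)=\colim_m\,\lim_k\Map_{\cE_m}(X_k,Y)=\colim_m\Map_{\cE_m}(Q,Y)=\Map_\cE(Q,Y).
\]
This proves that $\cE$ is a pretopos.

Finally, we view $A$ as a 1-truncated object of $\cE_0$.
The last projection $A^{k+1}\to A$ defines a point $a_k:1\to A$ in $\cE_{k+1}$.
This point is not in $\cE_k$, because $A$ is not contractible.
Any map $\NN\to A$ lies in some $\cE_m$, and then so do its values on the numerals.
So no such map extends the sequence $(a_k)$.
A sum $\coprod_\NN1$ in $\cE$ would have the universal property of the natural number object, with the numerals as injections.
Hence it does not exist.
\end{proof}

\subsection{The closure of $\pi$-finite spaces}

At the end of \cite[\S2.4]{Anel}, Anel asks for the closure of $\Spi$ in $\cS$ under finite limits and finite colimits, and notes that it consists of countable spaces.
We do not identify this closure.
We show that his upper bound is strict, and that exactness is what is needed to reach it.

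\begin{proposition}
\label{prop:closure}
The countable spaces form the smallest full subcategory of $\cS$ which contains $\Spi$ and is closed under finite limits, finite colimits and quotients of Segal groupoids.
The closure of $\Spi$ under finite limits and finite colimits alone is strictly smaller.
\end{proposition}
\begin{proof}
Countable spaces are closed under finite colimits, by counting cells.
They are closed under the two other operations by the long exact sequence of homotopy groups.

Conversely, a subcategory with these closure properties contains $\ZZ=\Omega S^1$.
So it contains all countable sets, and all classifying spaces of countable 1-groupoids.
By the Kan--Thurston theorem \cite{KT,Maunder}, every connected countable space is the plus construction of $BG$ along a perfect normal subgroup, for some countable group $G$.
Thus every countable space is obtained from a countable 1-groupoid by attaching countably many 2-cells, and then countably many 3-cells.
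These are two pushouts along maps $I\times S^k\to I$, with $I$ a countable set.
This proves the first statement.

Call an open cover $(O_i)$ of a topological space $X$ {\it amenable} if all the maps $\pi_1(O_i,x)\to\pi_1(X,x)$ have amenable image.
Amenable covers pull back along any map whose kernels on fundamental groups are amenable.
So having a finite amenable cover is a property of the homotopy type of a CW-complex.
Let $\cC\subset\cS$ be spanned by the spaces with this property.

The category $\cC$ contains $\Spi$, and it is closed under finite products.
It is closed under fiber products, because the kernel of $\pi_1(X\times_ZY)\to\pi_1(X\times Y)$ is a quotient of the abelian group $\pi_2(Z)$.
It is closed under pushouts, because a double mapping cylinder is the union of two open sets which retract by deformation onto its ends.

Let $F$ be a closed oriented surface of genus $2$.
The simplicial volume of $F^n$ is positive, so every amenable cover of $F^n$ has more than $2n$ members, by Gromov's vanishing theorem \cite{Gromov}.
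Hence the countable space $\coprod_nF^n$ is not in $\cC$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} B.~Ahrens, K.~Kapulkin and M.~Shulman, \emph{Univalent categories and the Rezk completion}, Math. Structures Comput. Sci. \textbf{25} (2015).

\bibitem{Anel} M.~Anel, \emph{The category of $\pi$-finite spaces}, arXiv:2107.02082.

\bibitem{AP} D.~Apol and M.~Petrowitsch, \emph{Elementary $\infty$-toposes from type theory}, arXiv:2512.18891.

\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra \textbf{16} (1980).

\bibitem{BBGS} M.~Bezem, U.~Buchholtz, D.~Grayson and M.~Shulman, \emph{Construction of the circle in UniMath}, J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem{FR} J.~Frey and N.~Rasekh, \emph{Constructing coproducts in locally Cartesian closed $\infty$-categories}, Homology Homotopy Appl. \textbf{25} (2023).

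\bibitem{Gromov} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982).

\bibitem{Johnstone} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem{KT} D.~M.~Kan and W.~P.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976).

\bibitem{Kraus} N.~Kraus, \emph{The general universal property of the propositional truncation}, TYPES 2014, LIPIcs \textbf{39} (2015).

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies \textbf{170}, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{SAG} J.~Lurie, \emph{Spectral Algebraic Geometry}, 2018.

\bibitem{Maruyama:tripos} Y.~Maruyama, \emph{Higher tripos theory}, arXiv:2610.27163.

\bibitem{Maruyama:realizability} Y.~Maruyama, \emph{Higher realizability toposes}, arXiv:2611.29832.

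\bibitem{Maruyama:language} Y.~Maruyama, \emph{Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture}, arXiv:2612.00624.

\bibitem{Maunder} C.~R.~F.~Maunder, \emph{A short proof of a theorem of Kan and Thurston}, Bull. London Math. Soc. \textbf{13} (1981).

\bibitem{Rasekh:elementary} N.~Rasekh, \emph{A theory of elementary higher toposes}, arXiv:1805.03805.

\bibitem{Rasekh:NNO} N.~Rasekh, \emph{Every elementary higher topos has a natural number object}, Theory Appl. Categ. \textbf{37} (2021).

\bibitem{Rasekh:filter} N.~Rasekh, \emph{Filter quotients and non-presentable $(\infty,1)$-toposes}, J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem{Rijke} E.~Rijke, \emph{The join construction}, arXiv:1701.07538.

\bibitem{SW} C.~Sattler and D.~W\"arn, \emph{Natural numbers from integers}, Proceedings of LICS 2024.

\bibitem{Shulman} M.~Shulman, \emph{Elementary $(\infty,1)$-topoi}, The $n$-Category Caf\'e, 2017.

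\bibitem{Whitehead} G.~W.~Whitehead, \emph{On mappings into group-like spaces}, Comment. Math. Helv. \textbf{28} (1954).

\end{thebibliography}

\end{document}
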